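\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip{\bf Step #1.}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Forest fires with arbitrary seeds]
{One-dimensional forest fire processes with arbitrary stationary seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forest fire process on $\zz$ in the limit of rare matches, when
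the seeds on the different sites are independent copies of an arbitrary
stationary point process. Bressaud and Fournier found four scaling limits for
renewal seeds with a regular tail. We remove both assumptions. Every sequence
of models has a subsequence which converges to an explicit limit forest fire
process, and every process in our list is such a limit. For a fixed law of the
seeds, we give a necessary and sufficient condition for convergence without
extraction. For renewal seeds it is the condition of Bressaud and Fournier.
It also settles the case of Poisson seeds in an i.i.d.\ random medium, where
new limits appear.
\end{abstract}

\maketitle

\part{Introduction}

\section{Introduction}

Let each site of $\zz$ be either vacant or occupied by a tree, all the sites
being vacant at time $0$. The forest fire process follows two rules:
\begin{itemize}
\item a seed falling on a vacant site makes it occupied;
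\item a match falling on an occupied site empties, at once, the connected
component of occupied sites around it.
\end{itemize}
Matches fall at a small rate $\la$, and the problem is to describe the process
on large scales of time and space as $\la\to0$. We solve it when the seeds on
the different sites are independent copies of any stationary point process.

\subsection{Known results}
With Poisson seeds and matches, this is the model of Henley \cite{h} and
Drossel--Schwabl \cite{ds}. For small $\la$, van den Berg and J\'arai
\cite{bj} estimated the density of vacant sites, and Brouwer and Pennanen
\cite{bp} the law of the small clusters. Bressaud and Fournier identified the
scaling limit in \cite{bf1}.

Our starting point is their memoir \cite{bf}, where seeds and matches are
stationary renewal processes. Let $G(t)$ be the probability that a site
receives no seed during a time $t$. Their assumption is
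$$
(H_S):\quad G \hbox{ vanishes somewhere, or }
\lim_{a\to\infty}\frac{G(at)}{G(a)}\hbox{ exists in $[0,\infty]$ for all $t>0$.}
$$
In the second case the limit is $t^{-\beta}$ with $\beta\in[0,\infty]$. They
prove convergence to one of four processes: $LFF(BS)$ if $G$ vanishes
somewhere, and otherwise $LFF(\infty)$, $LFF(\beta)$ or $LFF(0)$. They point
out that their theorems fail without $(H_S)$, and they mention random media as
an unexplored direction.

Since then, Le Cousin \cite{lc1} has treated fires with a finite speed.
Comets, Menshikov and Volkov \cite{cmv} have allowed growth rates depending on
the site, in a model where only the origin is ignited. As far as we recall,
Le Cousin's thesis \cite{lc2} also discusses i.i.d.\ random growth rates
heuristically and predicts three classes of limits. This anticipates
Corollary \ref{media} below, though we have not compared the statements in
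detail. We know of no proof of a scaling limit without the renewal property or
without $(H_S)$.

\subsection{Main ideas of the present paper}
Theorem \ref{main} describes all the subsequential limits, with no condition
on the law of the seeds, which may even depend on $\la$. In general a limit
has both the microscopic zones of $LFF(\infty)$ and the long-vacant sites of
$LFF(\beta)$. Theorem \ref{iff} says exactly when no extraction is needed. It
shows that $LFF(BS)$, $LFF(\infty)$ and $LFF(0)$ are universal among all
stationary seeds, while $LFF(\beta)$ is not. Proposition \ref{sizes} bounds
the cluster sizes with absolute constants, uniformly in time.

One argument covers all the cases. A site is vacant if and only if it has
received no seed since it last burnt. Once the matches in a box are given,
only finitely many time intervals therefore matter. The sites without a seed
in one of these intervals either become dense or converge to a Poisson
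process, and an induction on the matches gives the limit of the vacant set.

The new difficulty is that, without the renewal property, one site can have
several long periods without seeds. We must then know whether a fire which
stops microscopically close to this site burns it. This is decided by a walk
on a random, lexicographically ordered set, which we call a germ.

We take from \cite{bf} the scales, the formula for the height of a barrier and
the principle of the localization. The alternation of fires on the two sides
of a point, called ping-pong there, is what leads to our germs. As in
\cite{bf}, the sites are independent and the convergence holds on bounded time
intervals. We prove nothing about convergence to equilibrium.

\subsection{Plan of the paper}
Part 2 gives the notation (Sections \ref{sdef} and \ref{sprof}), the general
result (Section \ref{smain}) and the results for a fixed law (Section
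\ref{sfix}). The proofs are in Part 3.

\part{Notation and results}

\section{Definitions and notation}\label{sdef}

\subsection{The discrete model}
A point process is a random locally finite subset of $\rr$. Let $S$ be a
stationary, a.s.\ nonempty point process and $M$ a stationary point process
with intensity $1$. Let $(S_i)_{i\in\zz}$ and $(M_i)_{i\in\zz}$ be copies of
$S$ and $M$, all independent. On site $i$, seeds fall at the times $S_i$ and
matches at the times $M_i/\la$. The law of $M$ is fixed throughout. A
\emph{model} consists of a law for $S$ and a value of $\la>0$.

A set \emph{misses} $K$ if it is disjoint from $K$. The \emph{gaps} of a
closed set are the components of its complement. Put
$G(t)=\Pr[S\hbox{ misses }(0,t]]$. By stationarity, $G(t)-G(t+h)$ is the
probability that $S$ misses $(0,t]$ but not $(-h,0]$, which is nonincreasing
in $t$. So $G$ is convex and continuous, with $G(0)=1$ and $G(\infty)=0$.

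\subsection{Scales and observables}
Following \cite{bf}, define the time scale $a>0$ and the space scale $n>1$ by
\begin{equation}\label{scales}
\la a=G(a)=1/n .
\end{equation}
We consider sequences of models for which $n\to\infty$, and use $n$ as an
index. If the law of $S$ is fixed, any sequence $\la\to0$ qualifies. From now
on, time is measured in units of $a$. Let $P_n$ be the law of $S/a$ and put
$$
G_n(t)=G(at),\qquad V(I)=\{i\in\zz:\ S_i/a\hbox{ misses }I\}.
$$
Let $b^n_t(i)$ be the last time in $(0,t]$ at which $i$ has burnt, or $0$ if
there is none. Then
\begin{equation}\label{vac}
i\hbox{ is vacant at time }t\quad\Longleftrightarrow\quad
i\in V((b^n_t(i),t]).
\end{equation}
For $x\in\rr$, let $l\le\lfloor nx\rfloor\le r$ be the nearest vacant sites at
time $t$, and set
$$
D^n_t(x)=[l/n,r/n],\qquad X^n_t(x)=\big(D^n_t(x),\,b^n_t(\lfloor nx\rfloor)\big).
$$
Up to its two boundary sites, $D^n_t(x)$ is the rescaled cluster of \cite{bf}.
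We identify an interval with its two endpoints, so that $X^n_t(x)\in\rr^3$.

\subsection{Measures on closed sets}
For $\alpha\ge0$, let $\cF_\alpha$ be the set of closed $F\subset\rr$ having a
gap longer than $\alpha$. It contains $\emptyset$. An \emph{$\alpha$-measure}
is a translation invariant measure $R$ on $\cF_\alpha$ whose \emph{void
function} $t\mapsto R(F\hbox{ misses }[0,t])$ is finite on $(\alpha,\infty)$.
We write $R_n\to R$ if
$$
R_n(F\hbox{ misses }K)\to R(F\hbox{ misses }K)
$$
for every finite union $K$ of nondegenerate compact intervals, one of which is
longer than $\alpha$. These values determine $R$.

A closed set has countably many gaps. By Fubini's theorem and translation
invariance,
\begin{equation}\label{null}
\hbox{a given time is, for $R$-a.e.\ $F$, not an endpoint of a gap of $F$.}
\end{equation}
Hence $R(F\hbox{ misses }K)$ is continuous in the endpoints of $K$, and does
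not change if they are removed from $K$.

\section{Heuristic scales and profiles}\label{sprof}

In a zone which burnt a time $z$ ago, the vacant sites are about $1/G_n(z)$
apart. This distance is $o(n)$ when $z$ is below some threshold $t_*$. Beyond
$t_*$, the vacant sites are macroscopically isolated, and their seeds are
described by the limit of $nP_n$. Below $t_*$, different ages may or may not
give distances of the same order. A range of ages on which they do is called a
plateau. The next definition records these data.

\begin{defin}
A profile $\cP$ consists of:
\begin{itemize}
\item a threshold $t_*\in[0,1]$;
\item a $t_*$-measure $Q$, whose void function $g$ satisfies $g\ge1$ on
$(t_*,1)$ and $g\le1$ on $(1,\infty)$;
\item at most countably many disjoint intervals
$J=(\alpha_J,\gamma_J)\subset(0,t_*)$, the plateaus, each with an
$\alpha_J$-measure $Q_J$ whose void function $g_J$ is positive on $J$ and
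vanishes at $\gamma_J$.
\end{itemize}
A plateau with $\alpha_J=0$ and $Q_J(\cF_0)\le1$ may be declared discrete.

A sequence of models has profile $\cP$ if:
\begin{itemize}
\item[(P1)] $nG_n(z)\to\infty$ for $z<t_*$, and $nP_n\to Q$;
\item[(P2)] for each plateau $J$, $N_JP_n\to Q_J$ for some numbers
$N_J=N_J(n)$, equal to $1$ if $J$ is discrete and tending to infinity
otherwise;
\item[(P3)] $G_n(z')/G_n(z)\to0$ whenever $0<z<z'<t_*$ and $(z,z')$ is not
contained in a plateau.
\end{itemize}
\end{defin}

\section{Main result in the general case}\label{smain}

We fix a profile $\cP$.

\subsection{Law of the heights of the barriers}
A match in a zone of age $z<t_*$ burns a microscopic cluster. The time this
cluster needs to grow back will have the following law $\theta_z$. If $z$ lies
in no plateau, $\theta_z=\delta_z$. If $z\in J$, then $\theta_z$ is the law on
$[\alpha_J,\gamma_J]$ such that, for $h>\alpha_J$,
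\begin{equation}\label{theta}
\theta_z([0,h])=\kappa g_J(z)+\frac{g_J(z)^2}{w^2}(1-\kappa w),
\qquad w=g_J(z)+g_J(h)-g_J(z+h).
\end{equation}
Here $\kappa=1$ if $J$ is discrete and $\kappa=0$ otherwise. Note that $w$ is
the $Q_J$-measure of the sets missing $(-z,0]$ or $(0,h]$. It is continuous
and nonincreasing in $h$, and equals $g_J(z)$ for $h\ge\gamma_J$. So
\eqref{theta} defines a probability, whose only possible atom is $\alpha_J$.

\subsection{Germs}
A germ describes the microscopic neighborhood of a site. It plays no role if
$Q=0$, if $t_*=0$, or for renewal seeds.

A \emph{scale} is a plateau or a point of $(0,t_*)$ lying in no plateau (a
\emph{point scale}). Scales are ordered as subsets of $\rr$. The scale of an
interval $I$ with $|I|<t_*$ is the one containing $|I|$. Let $\Gamma$ be the
real vector space with a basis $(e_\xi)$ indexed by the scales. We order it by
calling a vector positive if its nonzero coordinate of largest scale is
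positive. For $p\in\Gamma$, the vector $p^{>\xi}$ keeps only the coordinates
of scales larger than $\xi$.

A \emph{germ} attaches closed sets to some points of $\Gamma$, as follows. For
each plateau $J$ and each $q$ with $q=q^{>J}$, take an independent Poisson
measure with intensity $dy\,Q_J(dF)$, and attach $F$ to $q+ye_J$ for each atom
$(y,F)$. If $J$ is discrete, attach instead to the points $q+ye_J$,
$y\in\zz\setminus\{0\}$, independent sets with law $Q_J$ (and no set with the
remaining probability). Only finitely many of these measures are used at a
time, and each is drawn when first needed.

Let $I$ have scale $\xi$ and let $p\in\Gamma$. We define $\sigma^+_I(p)$ as
the smallest point larger than $p$, on the line $p^{>\xi}+\rr e_\xi$, which
\begin{itemize}
\item carries a set missing $I$,
\item or, if $\xi$ is a point scale, has a nonzero integer $\xi$-coordinate.
\end{itemize}
We define $\sigma^-_I(p)<p$ symmetrically.

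\subsection{Definition of the limit process}
We use the following independent objects:
\begin{itemize}
\item a Poisson measure $\pi_M$ on $(0,\infty)\times\rr$ with intensity
$dt\,dy$, whose atoms are the matches, and a uniform variable $U$ on $(0,1)$
for each match;
\item a Poisson measure $\pi_S$ on $\rr\times\cF_{t_*}$ with intensity
$dx\,Q(dF)$, whose atoms are called \emph{slow sites}, and a germ for each
slow site.
\end{itemize}
Fix an integer $A\ge1$ and treat the matches in $(-A,A)$ in chronological
order. Each of them produces a \emph{fire} $(s,[l,r])$ or a \emph{barrier}
$(s,y,H)$. Only fires burn points. Let $b_t(x)$ be the last time in $(0,t]$ at
which $x$ has burnt, or $0$. A point $x$ is an \emph{obstacle} at time $t$ if
$|x|\ge A$ or if one of the following holds:
\begin{itemize}
\item[(O1)] $t<t_*$, or $x\in[l,r]$ for a fire $(s,[l,r])$ with
$s\le t<s+t_*$;
\item[(O2)] $(x,F)$ is a slow site and $F$ misses $(b_t(x),t]$;
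\item[(O3)] there is a barrier $(s,x,H)$ with $s\le t<s+H$.
\end{itemize}
Let $O_t$ be the set of obstacles, and put
$$
D_t(x)=\big[\sup (O_t\cap(-\infty,x]),\ \inf (O_t\cap[x,\infty))\big],\qquad
X_t(x)=(D_t(x),b_t(x)).
$$
The index $t-$ refers to the same objects, computed without the match falling
at time $t$.

Consider a match $(t,y)$ and let $z=t-b_{t-}(y)$. Almost surely $z\neq t_*$.
\begin{itemize}
\item If $z<t_*$, it produces the barrier $(t,y,H)$, where $H$ is the
$U$-quantile of $\theta_z$.
\item If $z>t_*$, it produces the fire $(t,D_{t-}(y))$, which burns the
interior of $D_{t-}(y)$.
\end{itemize}

An endpoint of a fire can burn only if it is a slow site, and the rule is the
following. Let the slow site $x$ be the right endpoint of a fire at time $t$.
The \emph{stopping position} $p\in\Gamma$ of this fire at $x$ is the smallest
of the following candidates:
\begin{itemize}
\item $0$, if $x$ satisfies (O2) at time $t-$;
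\item $\sigma^+_{(u,t]}(p')$, computed in the germ of $x$, if $x$ was the left
endpoint of a fire at a time $u\in(t-t_*,t)$, with stopping position $p'$.
\end{itemize}
There is at least one candidate, because $x$ is an obstacle and the points
just to its left are not. There is at most one such $u$, because overlapping
fires are at least $t_*$ apart in time. The site $x$ burns if and only if
$p>0$. The rule for left endpoints is symmetric.

\subsection{Well-posedness}
\begin{prop}\label{wp}
Almost surely, for all $T,B>0$, the restriction of $X$ to $[0,T]\times[-B,B]$
does not depend on $A$ for $A$ large enough.
\end{prop}

The resulting process on $[0,\infty)\times\rr$ is the $LFF(\cP)$-process.

\subsection{The convergence result}
\begin{theo}\label{main}
{\rm(a)} Every sequence of models with $n\to\infty$ has a subsequence which
has a profile.

{\rm(b)} Consider a sequence with profile $\cP$, and let $X$ be the
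$LFF(\cP)$-process. Fix $x_1,\dots,x_k\in\rr$ and
$t_1,\dots,t_k\in(0,\infty)\setminus\{t_*\}$.
\begin{itemize}
\item[(i)] $(X^n_{t_j}(x_j))_{j\le k}$ converges in law to
$(X_{t_j}(x_j))_{j\le k}$.
\item[(ii)] For each $T>0$, $(X^n_\cdot(x_j))_{j\le k}$ converges in law to
$(X_\cdot(x_j))_{j\le k}$ in $L^1([0,T],\rr^{3k})$.
\item[(iii)] Let $m_n=o(n)$. At time $t_1$, the configuration on the sites
within $m_n$ of $\lfloor nx_1\rfloor$ is at total variation distance $o(1)$
from a configuration in which, given $b_{t_1}(x_1)$, the sites are
independently vacant with probability $G_n(t_1-b_{t_1}(x_1))$.
\end{itemize}

{\rm(c)} Every profile is the profile of a sequence of models. If it has no
discrete plateau, one can take a fixed law for $S$ and a sequence $\la\to0$.
\end{theo}

Thus the possible limits are exactly the processes $LFF(\cP)$. Different
profiles may give the same process. The four limits of \cite{bf} are the
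following.
\begin{itemize}
\item $LFF(\infty)$: $t_*=1$, $Q=0$, no plateau.
\item $LFF(BS)$: $t_*=1$, $Q=0$, and one discrete plateau $J=(0,1)$, where
$Q_J$ is the law of $S/T_S$ and $T_S$ is the first zero of $G$.
\item $LFF(\beta)$: $t_*=0$, and $Q$ is the image of
$\beta(\beta+1)l^{-\beta-2}ds\,dl$ by $(s,l)\mapsto\rr\setminus(s-l,s)$.
\item $LFF(0)$: $t_*=0$ and $Q=\delta_\emptyset$.
\end{itemize}
In the first two cases, the variable $Z_t(x)$ of \cite{bf} is
$(t-b_t(x))\wedge1$. It is observed there through a local density, which we
replace by the burning times and by point (iii).

\subsection{Cluster-size distribution}
\begin{prop}\label{sizes}
There are absolute constants $c,C>0$, and a number $n_0$ depending only on the
law of $M$, such that for every model with $n\ge n_0$ and every $B>0$,
$$
ce^{-CB}\le\Pr\big[|D^n_t(0)|\ge B\big]\le Ce^{-cB}.
$$
The upper bound holds for all $t\ge0$ and the lower bound for all $t\ge2$.
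\end{prop}

\section{Main results for a fixed law of the seeds}\label{sfix}

\subsection{The convergence criterion}
\begin{theo}\label{iff}
Fix the law of $S$ and let $\la\to0$. The finite-dimensional distributions of
$D^n$ converge, at all times outside some countable set, if and only if one of
the following conditions holds.
\begin{itemize}
\item[(i)] $G$ vanishes somewhere.
\item[(ii)] $G>0$ and $\lim_{a\to\infty}G(at)/G(a)=0$ for all $t>1$.
\item[(iii)] $G>0$ and $\Pr[S\hbox{ misses }aK]/G(a)$ has a finite limit as
$a\to\infty$, for each nonempty finite union $K$ of nondegenerate compact
intervals.
\end{itemize}
Theorem \ref{main}-{\rm(b)} then holds without extraction. The limit is
$LFF(BS)$ in case {\rm(i)} and $LFF(\infty)$ in case {\rm(ii)}. In case
{\rm(iii)}, $t_*=0$, the limits above are the values $Q(F\hbox{ misses }K)$,
and $g(t)=t^{-\beta}$ for some $\beta\in[0,\infty)$. Two different measures
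$Q$ of this kind give different laws for $D$.
\end{theo}

If $G$ is slowly varying, (iii) holds with all limits equal to $1$, because
$K$ contains an interval and is contained in one. The limit is then $LFF(0)$.

\subsection{Renewal seeds}
\begin{cor}\label{renewal}
{\rm(a)} For a fixed stationary renewal process $S$, condition $(H_S)$ is
necessary and sufficient for convergence.

{\rm(b)} If a sequence of models with renewal seeds has profile $\cP$, then
$Q$-a.e.\ set has exactly one gap longer than $t_*$. This gap is $(s-l,s)$
with intensity $ds\,g''(dl)$, or $\rr$ with mass $g(\infty)$. The limit does
not depend on the germs and is determined by $(t_*,g,\theta)$.

{\rm(c)} The triple $(t_*,g,\theta)$ of any profile is obtained from renewal
seeds, whose law can be fixed if there is no discrete plateau.
\end{cor}

For example, take $t_*=1$, no plateau and $Q=\frac12\delta_\emptyset$. We see
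that a fixed renewal law can produce, along a subsequence, the process
$LFF(\infty)$ cut by a Poisson family of permanently vacant sites.

\subsection{Random media}
\begin{cor}\label{media}
Let the seeds on site $i$ be Poisson with rate $\rho_i$, where the $\rho_i>0$
are i.i.d., so that $G(t)=\E[e^{-t\rho_0}]$. Under the law averaged over the
medium, the process converges if and only if $(H_S)$ holds. The limit is
$LFF(\infty)$ if $\beta=\infty$ and $LFF(0)$ if $\beta=0$. If
$0<\beta<\infty$, it is given by $t_*=0$ and
$$
Q=\frac1{\Gamma(\beta)}\int_0^\infty \Pi_r\,r^{\beta-1}dr,
$$
where $\Pi_r$ is the law of the Poisson process with rate $r$. This limit
differs from $LFF(\beta)$.
\end{cor}

\subsection{An example}
In general, $(H_S)$ is not sufficient. Let $\Pr[L>x]=x^{-\beta}$ for $x\ge1$,
with $0<\beta<\infty$. Put $S=LS'$, where, given $L$, $S'$ is a uniformly
shifted periodic set. Its successive gaps are $1,2,1,2,\dots$ if
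$\lfloor\sqrt{\log L}\rfloor$ is even and $1,1,2,2,\dots$ otherwise. The two
patterns have the same void function, so $G(t)$ is proportional to
$t^{-\beta}$ for $t\ge2$. Along $a=\exp((k+1/2)^2)$, the limit $Q$ is carried
by the dilates of the first pattern for even $k$, and of the second for odd
$k$. Hence (iii) fails and the process does not converge.

\part{Proofs}

We say ``with high probability'' when the probability tends to $1$ as
$n\to\infty$.

\section{Convergence of matches}

\begin{lem}\label{matches}
Fix $A$ and $T$. The matches falling during $[0,T]$ on the sites $|i|\le An$
can be coupled with $\pi_M$ so that, with high probability, they are the
points $(t,\lfloor ny\rfloor)$ of this region, where $(t,y)$ runs over the
atoms of $\pi_M$. The error depends only on $A,T,n$ and the law of $M$.
\end{lem}

\begin{proof}
The rescaled matches on a site form the set $nM$. Put $\e=T/n$ and
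$N=|M\cap[0,\e]|$. Then $\E[N]=\e$, and $\Pr[N\ge1]\sim\e$ by Korolyuk's
theorem \cite[Section 3.3]{dvj}. Hence $\Pr[N\ge2]=o(\e)$ and
$\Pr[N=1]=\e+o(\e)$. On $\{N=1\}$, the position of the point has a
sub-probability density bounded by the intensity $1$. So $M\cap[0,\e]$ is at
total variation distance $o(\e)$ from a Poisson process. There are $O(1/\e)$
independent sites.
\end{proof}

\section{Localization and cluster sizes}

The process \emph{in the box $A$} is obtained by keeping the sites
$|i|\ge An$ vacant. A \emph{cell} is a set $\{i:\ k\le i/n<k+1\}$, with
$k\in\zz$. The next lemma adapts an argument of \cite{bf}. A symmetry replaces
the tail estimates used there.

\begin{lem}\label{break}
There are an absolute constant $c_0>0$ and a number $n_0$, depending only on
the law of $M$, such that the following holds if $n\ge n_0$. For each cell $C$
and each $t\ge0$, there is an event $\Omega(C,t)$, of probability at least
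$c_0$ and depending only on the seeds and matches of $C$, on which, whatever
happens outside $C$, some site of $C$ is vacant at time $t$ and belongs to
$V((t,t+1/4])$.
\end{lem}

\begin{proof}
Recall that $G_n(1)=1/n$. If $t\le3/4$, we just ask that $C$ meets
$V((0,1])$. If $t>3/4$, we ask that:
\begin{itemize}
\item[(i)] exactly one match falls on $C$ during $(t-1,t+1]$, and it falls at
a time $s\in(t-1/4,t]$, on a site $i$ of the second quarter of $C$;
\item[(ii)] the first and last quarters of $C$ both meet $V((t-3/4,t+1/4])$;
\item[(iii)] the first site $j\ge i$ of $V((s-1/2,s])\cup V((s,s+1/2])$ lies
in the second or third quarter of $C$, and belongs to $V((s,s+1/2])$.
\end{itemize}
By Lemma \ref{matches} and stationarity, the probability of (i) tends to
$e^{-2}/16$. Given the matches, (ii) and (iii) are independent. Put
$q=1-(1-1/n)^{n/4-1}$, which tends to $1-e^{-1/4}$. Then (ii) has probability
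at least $q^2$. The two sets in (iii) have the same density
$G_n(1/2)\ge1/n$, so (iii) has probability at least $q/2$.

Assume (i)--(iii). If a site of $[i,j)$ burns during $(s-1/2,s)$, the fire
comes from outside $C$. It then burns one of the sites given by (ii), which
stays vacant until $t+1/4$. Otherwise all the sites of $[i,j)$ are occupied at
time $s-$. Then $j$ is vacant at time $s$, and stays so until $s+1/2>t+1/4$.
\end{proof}

\begin{lem}\label{loc}
Fix $T,B>0$. There is a random $A_0$, tight over all the models with
$n\ge n_0$, such that the processes $X^n$ in all the boxes $A\ge A_0$ and on
$\zz$ coincide on $[0,T]\times[-B,B]$.
\end{lem}

In particular, the discrete process on $\zz$ is well defined for $n\ge n_0$.

\begin{proof}
Put $h=1/4$ and $k_0=\lceil T/h\rceil$. Going to the right from $(B+1)n$, we
find successively cells $C_{k_0}<\dots<C_1<C_0$ such that $\Omega(C_k,kh)$
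holds. We do the same on the left. The number of cells examined is dominated
by a sum of $2(k_0+1)$ geometric variables with parameter $c_0$. Let the box
$A_0$ contain all these cells, and compare two processes in larger regions.

Suppose they agree at time $kh$ on the two cells of index $k$ and between
them. This is true for $k=0$. Lemma \ref{break} gives a site in each of these
cells which is vacant in both processes throughout $[kh,(k+1)h]$. So they
agree between these two sites until time $(k+1)h$. This region contains the
cells of index $k+1$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}]
It suffices to prove Lemma \ref{break} for the limit process, with the cells
$[k,k+1)$ and some time step $h$, and to repeat the last proof. If $t_*=0$,
then $g(1)=1\le g(1/2)<\infty$, and the proof of Lemma \ref{break} applies
with slow sites in place of sites.

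Let $t_*>0$. We claim that a match $(s,y)$ with $U>1/2$ always makes $y$ an
obstacle during $[s,s+t_*/2)$. Let $z=s-b_{s-}(y)$. If $z>t_*$ or
$z\le t_*/2$, this follows from (O1). If $t_*/2<z<t_*$, it is enough to check
that $\theta_z([0,z))\le1/2$, for then $H\ge z$. This is clear if $z$ is in no
plateau. If $z\in J$, then $g_J(2z)=0$, and \eqref{theta} with $h=z$ gives
$w=2g_J(z)$ and $\theta_z([0,z])=(1+\kappa w)/4\le1/2$.

We thus take $h=t_*/4$. For $t\ge h$, $\Omega(C,t)$ is the event that such a
match falls on $C$ during $(t-h,t]$. During $[0,h]$, all points are obstacles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sizes}]
If $|D^n_t(0)|\ge B$, then on one side of $0$ the first
$\lfloor B/2\rfloor-1$ cells are fully occupied. By Lemma \ref{break}, this
has probability at most $2(1-c_0)^{B/2-2}$.

Let $t\ge2$. Call central the sites with $0\le i/n<\lceil B\rceil$. On each
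side, let $C_0,\dots,C_3$ be the next four cells, numbered outwards, and put
$t_k=t-1+k/4$. Ask that the eight events $\Omega(C_k,t_k)$ hold, and that
every central site receives a seed and no match during $(t-1,t]$. A given
central site does so with probability at least $(1-1/n)^2$. So the whole event
has probability at least $c_0^8\,16^{-B-2}$, if $n\ge2$. During
$(t_k,t_k+1/4]$, both cells $C_k$ contain a vacant site, and by condition (i)
no match falls between these two sites. Hence no central site burns during
$(t-1,t]$, and all of them are occupied at time $t$.
\end{proof}

\section{Microscopic estimates}

In this section and the next one, the sequence of models has profile $\cP$.

\subsection{Height of the barriers}
\begin{lem}\label{height}
Let $u<s$, and assume that $z=s-u<t_*$ is not an endpoint of a plateau. Let
$C$ be the component of $0$ in $\zz\setminus V((u,s])$, possibly empty. Let
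$\Theta$ be the time needed, after $s$, for all the sites of $C$ to receive a
seed. Then $\Theta$ converges in law to $\theta_z$.
\end{lem}

\begin{proof}
A site receives a seed in both $(u,s]$ and $(s,s+h]$ with probability
$1-w_n$, where $w_n=G_n(z)+G_n(h)-G_n(z+h)$. As in \cite{bf}, summing over the
possible values of $C$ gives
$$
\Pr[\Theta\le h]=G_n(z)+\sum_{k\ge1}kG_n(z)^2(1-w_n)^k
=G_n(z)+\frac{G_n(z)^2}{w_n^2}(1-w_n).
$$
Moreover $\max(G_n(z),G_n(h))\le w_n\le G_n(z)+G_n(h)$. If $z$ is in no
plateau, (P3) shows that this probability tends to $0$ for $0<h<z$ and to $1$
for $h>z$. If $z\in J$, it tends to $0$ for $0<h<\alpha_J$ by (P3), and to
\eqref{theta} for $h>\alpha_J$ by (P2).
\end{proof}

\subsection{Convergence to the germ}
Let $\sigma^{n,+}_I(i)$ be the smallest element of $V(I)\setminus\{0\}$ larger
than $i$, and define $\sigma^{n,-}_I$ symmetrically. A \emph{word} $w$ is a
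composition, possibly empty, of maps $\sigma^\pm_I$ with distinct intervals
$I$. We write $w^n$ for the corresponding composition of maps
$\sigma^{n,\pm}_I$.

\begin{lem}\label{germ}
Let $\cJ$ be a finite family of intervals whose lengths are distinct, lie in
$(0,t_*)$ and are not endpoints of plateaus. Then the signs of the $w^n(0)$,
for all the words using intervals of $\cJ$, converge jointly in law to the
signs of the $w(0)$. Signs take values in $\{-1,0,1\}$.
\end{lem}

\begin{proof}
\step1 Let $\xi_1>\dots>\xi_d$ be the scales of these intervals. Put $N_j=N_J$
if $\xi_j$ is a plateau $J$, and $N_j=1/G_n(\xi_j)$ otherwise. By (P2) and
(P3), $N_{j+1}=o(N_j)$, and $N_j\to\infty$ unless $\xi_j$ is discrete.

The \emph{type} of a site $i\ne0$ is the set of $I\in\cJ$ such that
$i\in V(I)$. A type, or a site of that type, has \emph{level} $j$ if the
largest scale in it is $\xi_j$. For a type $\tau$ of level $j$,
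$N_j\Pr[\hbox{type}=\tau]$ converges. For a plateau this follows from (P2) by
inclusion-exclusion. For a point scale these numbers add up to $1$, and we
extract a subsequence; Step 3 shows that the result does not depend on it.

Define a \emph{full germ} like a germ, with the following changes. Only the
scales $\xi_j$ are used. Points of scale $\xi_j$ carry types of level $j$,
with the limiting intensities just found, and point scales also receive
Poisson measures. The map $\sigma^\pm_I$ goes to the next point of the line
whose type contains $I$.

\step2 We show that the signs converge to those of the full germ. Fix a
noninteger $L>0$. Put $E_0=\{0\}$, and obtain $E_j$ by adding to $E_{j-1}$ the
sites of level $j$ lying within $LN_j$ of it.

Suppose that $|E_{j-1}|$ is tight, and that the distance from each point of
$E_{j-1}$ to the other sites which are $0$ or of level less than $j$, divided
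by $N_j$, tends to infinity in probability. This is trivially true for $j=1$.
Given the sites of level less than $j$ and their types, the other nonzero
sites are i.i.d., and the probabilities of their types are multiplied by
$1+o(1)$. So the sites of level $j$, seen from the points of $E_{j-1}$ in
units of $N_j$, converge to independent Poisson processes (or to i.i.d.\
families on $\zz\setminus\{0\}$ if $\xi_j$ is discrete). These limits have no
multiple point and no point at $0$. As $N_{j+1}=o(N_j)$, our assumption holds
for $E_j$.

Thus $E_d$, as a finite ordered set with types and an origin, converges in law
to the part of the full germ whose coordinates are bounded by $L$. The order
is lexicographic because $N_{j+1}=o(N_j)$.

Let $I$ have scale $\xi_j$, let $p\in E_d$, and let $q$ be the point of
$E_{j-1}$ from which $p$ descends. The sites of $V(I)\setminus\{0\}$ have
level at most $j$. With high probability, those within $LN_j$ of $q$ therefore
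all belong to $E_j$. Hence a step of the full germ which stays in the bounded
part corresponds to the same discrete step. There are finitely many words, so
all their steps stay in this part with a probability tending to $1$ as
$L\to\infty$.

\step3 It remains to compare the full germ with the germ. For $p\in\Gamma$,
let $\zeta$ be the largest point scale such that $p_\zeta\ne0$, and put
$\hat p=p^{>\zeta}+{\rm sign}(p_\zeta)e_\zeta$. If there is no such scale, put
$\hat p=p$. Then $p$ and $\hat p$ have the same sign. Couple the two objects
by using the same points on each line $q+\rr e_J$ such that $q$ has no nonzero
coordinate on a point scale. (Points of the germ on this line, other than $q$,
which miss no interval of $\cJ$ of scale $J$ are never visited and can be
ignored.)

We claim that $\hat p$ is the same for both along any word. Consider a step of
scale $\xi$ from $p$. If $\xi<\zeta$, then $\hat p$ does not change. The case
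$\xi=\zeta$ is impossible, because a point scale belongs to only one interval
of $\cJ$, which is used at most once. In the remaining case, $q=p^{>\xi}$ has
no nonzero coordinate on a point scale, and $p$ and $\hat p$ compare in the
same way with every point of $q+\rr e_\xi$. If $\xi$ is a plateau, the two
steps are then identical. If $\xi$ is a point scale, then $p_\xi=0$. Either
both steps land on $q$, or both give $\hat p=q\pm e_\xi$, the sign being the
direction of the step.
\end{proof}

\section{Convergence proof}

We prove Theorem \ref{main}-(b).

\step1 \emph{Reduction.} By Lemma \ref{loc} and Proposition \ref{wp}, we may
work in a fixed box $A>\max|x_j|$, up to a time $T>\max t_j$. By Lemma
\ref{matches}, we may assume that the discrete matches are given by $\pi_M$.
We condition on $\pi_M$, and will conclude by dominated convergence.

Let $(s_1,y_1),\dots,(s_q,y_q)$ be the matches in chronological order, and put
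$s_0=0$, $s_{q+1}=T$. Let $\cT$ consist of $s_1,\dots,s_q$ and the observation
times $t_j$. Let $\cI$ be the family of the nonempty intervals $(s_j,t]$, with
$t\in\cT$. Almost surely:
\begin{itemize}
\item the $y_j$ are distinct, and no match shares its time or its position
with an observation;
\item no interval of $\cI$ has length $t_*$;
\item the numbers $s_j-s_i$, $0\le i<j\le q$, are distinct and are not
endpoints of plateaus;
\item if $0<s_j-s_i<t_*$ and $s_j<t\in\cT$, then $t-s_j$ is not an atom of
$\theta_{s_j-s_i}$.
\end{itemize}
Call $I\in\cI$ \emph{short} if $|I|<t_*$ and \emph{long} otherwise.

In the limit process, we delete the slow sites which miss no long interval. At
the times of $\cT$, (O2) implies (O1) for these sites, so the obstacles at
these times do not change. Finitely many slow sites remain. By induction, the
endpoints of the fires produced by the first $k$ matches belong to the finite
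set $\Lambda_k$ made of $\pm A$, the slow sites and $y_1,\dots,y_k$. Almost
surely, $\Lambda_k$ contains neither $y_{k+1}$ nor an observation point.

\step2 \emph{The coupling.} Call a discrete site of the box \emph{slow} if it
belongs to $V(I)$ for some long $I$. For a slow site of either process, record
its rescaled position and the intervals of $\cI$ it misses. By (P1), these
records converge in law.

By (P1) again, there is $m=o(n)$ such that, with high probability,
\begin{equation}\label{dense}
\hbox{any $m$ consecutive sites of $[-2An,2An]$ meet $V(I)$, for each short $I$.}
\end{equation}

If $(s_i,s_j]$ is short, let $C^n_{ij}$ and $\Theta^n_{ij}$ be the objects of
Lemma \ref{height} for this interval, with $\lfloor ny_j\rfloor$ as origin.
For each slow site, taken as origin, consider also the signs of Lemma
\ref{germ}, for the short intervals $(s_i,s_j]$.

On \eqref{dense}, these heights and signs only involve sites within $2m|\cI|$
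of their origin, and the signs do not involve the slow site itself. Condition
on the records. With high probability these windows are disjoint. They contain
$o(n)$ sites which are not slow, whose seeds are independent and are each
conditioned on an event of probability $1-O(1/n)$. Removing this conditioning
costs $o(1)$ in total variation.

By Lemmas \ref{height} and \ref{germ}, every subsequence thus has a further
subsequence along which records, signs and heights converge jointly. The
limiting signs are those of independent germs. The limiting vectors
$(\Theta_{ij})_i$ are independent of each other and of the rest, and
$\Theta_{ij}$ has law $\theta_{s_j-s_i}$.

We build the limit process by giving the height $\Theta_{ij}$ to the $j$-th
match when $b_{s_j-}(y_j)=s_i$. Since $b_{s_j-}(y_j)$ does not depend on
$(\Theta_{ij})_i$, this process has the correct law, whatever the subsequence.
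By Skorokhod's theorem, we may assume that all these data converge almost
surely and that \eqref{dense} holds for large $n$. We write $x^n$ for the
discrete slow site corresponding to the slow site $x$. Steps 3 and 4 are
deterministic.

\step3 \emph{The vacant sites.} Let $(H_k)$ be the following statement, for
all $j\le k$.
\begin{itemize}
\item[(1)] $D^n_{s_j-}(y_j)\to D_{s_j-}(y_j)$.
\item[(2)] If the $j$-th match produces a barrier and $b_{s_j-}(y_j)=s_i$,
then for large $n$ the discrete match burns exactly $C^n_{ij}$.
\item[(3)] If it produces a fire with a slow site $x$ as an endpoint, let $w$
be the word by which the stopping position $w(0)$ was obtained. Then for large
$n$ the discrete fire is stopped, on this side, by the vacant site
$x^n+w^n(0)$.
\end{itemize}
The intervals in $w$ are consecutive, hence distinct.

Assume $(H_k)$ and let $t\in\cT\cap(s_k,s_{k+1}]$. We show that
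\begin{equation}\label{haus}
\{i/n:\ i\hbox{ is vacant at time }t-\}\to O_{t-}
\quad\hbox{for the Hausdorff distance.}
\end{equation}
By (1), every $x\notin\Lambda_k$ has a neighborhood $W$ such that, for large
$n$,
\begin{equation}\label{flat}
b^n_{t-}=b_{t-}(x)\quad\hbox{on }nW\cap\zz .
\end{equation}
For a slow site $x$ we also have $b^n_{t-}(x^n)=b_{t-}(x)$ for large $n$. Use
(1) for the matches whose cluster does not end at $x$, and (3) together with
the convergence of signs for the others. By \eqref{vac}, $x^n$ is then vacant
if and only if $x$ satisfies (O2).

Every obstacle is a limit of vacant sites. We have just seen this for (O2).
The points satisfying (O1) are limits of points $x\notin\Lambda_k$ such that
$(b_{t-}(x),t]$ is short, and \eqref{dense} and \eqref{flat} provide vacant
sites near those. If $y_j$ satisfies (O3), then $t<s_j+\Theta^n_{ij}$ for
large $n$. So a site of $C^n_{ij}$, burnt at time $s_j$ by (2), has received
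no seed since.

Conversely, let $i_n$ be vacant sites of the box with $i_n/n\to x$. Along a
subsequence, $b^n_{t-}(i_n)=s_j$ is constant, and $i_n\in V((s_j,t])$. If
$(s_j,t]$ is long, then $i_n$ is slow and $x$ satisfies (O2). Let it be short.
If $j=0$, or if the $j$-th match produces a fire, then $x$ satisfies (O1), by
(1). If it produces a barrier, then $x=y_j$ and $i_n\in C^n_{ij}$. Hence
$\Theta^n_{ij}>t-s_j$. As $\Theta_{ij}\ne t-s_j$, the point $x$ satisfies
(O3). This proves \eqref{haus}.

A point $x\notin\Lambda_k$ is either outside the closed set $O_{t-}$ or in its
interior. So \eqref{haus} and \eqref{flat} give
\begin{equation}\label{conv}
X^n_{t-}(x)\to X_{t-}(x)\qquad\hbox{for all }x\notin\Lambda_k .
\end{equation}

\step4 \emph{The induction.} The statement $(H_0)$ is empty. Assume $(H_k)$,
with $k<q$, and put $t=s_{k+1}$. For $j=k+1$, point (1) follows from
\eqref{conv}, and (2) from \eqref{vac}, \eqref{dense} and \eqref{flat}.

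To prove (3), let the slow site $x$ be, say, the right endpoint of the new
fire. Let $W$ be a closed interval centered at $x$ which contains neither
$y_{k+1}$ nor another point of $\Lambda_k$. By (1), for large $n$, the
discrete fire is stopped by the leftmost vacant site of $nW$.

A site of $nW$ other than $x^n$ is not slow. It can thus be vacant only if it
has burnt during $(t-t_*,t)$. By (1) and the choice of $W$, this must be due
to a fire of the limit process which meets $W$. Such a fire does not contain
the points just to the left of $x$, which are not obstacles. So $x$ is its
left endpoint.

If there is no such fire, $x^n$ is the only vacant site of $nW$, and the
stopping position is $0$. Otherwise there is exactly one, at a time $u$, with
stopping position $w(0)$. By $(H_k)$, it has burnt exactly those sites of $nW$
which are to the right of $x^n+w^n(0)$. The vacant sites of $nW$ are therefore
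\begin{itemize}
\item $x^n$, if $x$ satisfies (O2);
\item the sites of $V((u,t])\setminus\{x^n\}$ to the right of $x^n+w^n(0)$.
\end{itemize}
By \eqref{dense}, the first site of the second kind is
$x^n+\sigma^{n,+}_{(u,t]}(w^n(0))$. We recognize the two candidates for the
stopping position. By the convergence of signs, they are in the same order in
both processes. This proves $(H_{k+1})$.

Hence \eqref{conv} holds at all the observation times, which proves (i).

\step5 \emph{Proof of {\rm(ii)}.} We use a classical argument, see \cite{ck}.
Put $Y^n_t=(X^n_t(x_j))_j$ and define $Y$ likewise. In the box, these
processes are bounded. Let $h$ divide $T$ and let $\upsilon$ be an independent
uniform variable on $(0,1)$. Let $Y^{n,h}$ be equal to $Y^n_{(l+\upsilon)h}$
on $[lh,(l+1)h)$, for each integer $l$, and define $Y^h$ likewise. By (i) and
dominated convergence, $Y^{n,h}\to Y^h$ in law in $L^1$, and
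$\E\|Y^n-Y^{n,h}\|_1\to\E\|Y-Y^h\|_1$. The last quantity tends to $0$ with
$h$, by continuity of translations in $L^1$. This gives (ii).

\step6 \emph{Proof of {\rm(iii)}.} We still condition on $\pi_M$. Resample the
seeds of the sites within $m_n$ of $\lfloor nx_1\rfloor$. Let $\tilde b^n$ be
the value of $b^n_{t_1}(\lfloor nx_1\rfloor)$ in the resampled process. With
high probability, the data of Step 2 are unchanged and \eqref{dense} holds for
both processes. So \eqref{flat} applies to both, with the same limit process.
With high probability, $b^n_{t_1}=\tilde b^n$ on the whole window. Now
$\tilde b^n$ is independent of the original seeds of the window. It converges
in law to $b_{t_1}(x_1)$ in the finite set $\{s_0,\dots,s_q\}$, hence in total
variation. We conclude by \eqref{vac}.\hfill$\square$

\section{Existence and realization of profiles}

\begin{proof}[Proof of Theorem \ref{main}-{\rm(a)}]
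\step1 Suppose that $N_nG_n(t)$ is bounded in $n$ for each $t>\alpha$. We show
that $N_nP_n$ converges to an $\alpha$-measure along a subsequence.

The Fell topology on the closed subsets of $\rr$ is generated by the
conditions of missing a compact set and of meeting an open set. It is compact
and metrizable \cite{mo}. The set $\cF_\alpha$ is the union of the open sets
$\{F\hbox{ misses }I\}$, for $I$ a compact interval longer than $\alpha$, and
$N_nP_n$ is bounded on each of them. So a subsequence converges vaguely on
$\cF_\alpha$ to a translation invariant Radon measure $R$.

Let $K$ be as in the definition of $R_n\to R$. The sets $F$ missing the
interior of $K$ form a compact subset of $\cF_\alpha$, so $R$ is an
$\alpha$-measure. The set $\{F\hbox{ misses }K\}$ is relatively compact, and
its boundary is $R$-null by \eqref{null}. Hence $N_nP_n\to R$.

\step2 Extract so that $G_n(r)$, $nG_n(r)$ and, for $r<1$, $G_n(r')/G_n(r)$
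converge in $[0,\infty]$, for all positive rationals $r,r'$. Let $t_*$ be the
infimum of the $r$ such that $\lim nG_n(r)<\infty$. Step 1 gives (P1). Since
$nG_n(1)=1$, we have $t_*\le1$ and the required inequalities on $g$.

Say that two rationals of $(0,t_*)$ are equivalent if the limit of
$G_n(r')/G_n(r)$ lies in $(0,\infty)$. Since $G_n$ is monotone, the classes
are intervals of rationals. The plateaus are the interiors of the convex hulls
of the classes with more than one element. If $G_n(z')/G_n(z)$ does not tend
to $0$, all the rationals of $(z,z')$ are equivalent. This gives (P3).

For each plateau, pick a rational $r\in J$. If $G_n(r)\to0$, put
$N_J=1/G_n(r)$. Otherwise $\alpha_J=0$, and we declare $J$ discrete and put
$N_J=1$. Step 1 and a diagonal extraction give (P2), with $g_J>0$ on $J$. By
(P3), or by (P1) if $\gamma_J=t_*$, $g_J$ vanishes beyond $\gamma_J$, and thus
at $\gamma_J$.
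\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-{\rm(c)}]
\step1 Let $R$ be an $\alpha$-measure and $k\ge2$. Restrict $R$ to the sets
$F$ missing some subinterval of $[0,k]$ of length $\alpha+1/k$. This
restriction is finite. Replace $F$ by the points of $k^{-1}\zz\cap[0,k]$ lying
within $1/k$ of $F\cup\{0,k\}$, extend with period $k$, and shift uniformly.
We obtain a finite stationary measure $R^k$ on nonempty locally finite sets.
If the gaps are at most $\gamma$ under $R$, they are at most
$\max(\gamma,1/k)$ under $R^k$.

We have $R^k\to R$. Indeed, for all but a fraction $O(1/k)$ of the shifts, $K$
lies inside one period, at distance more than $1/k$ from its ends. The event
of missing $K$ is then squeezed between the events that $F$ misses $K$
enlarged and $K$ shrunk by $1/k$. For the other shifts, this event has bounded
measure, because $F$ must still miss most of the longest interval of $K$.

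\step2 Enumerate the plateaus, starting with the discrete one if there is one.
If $t_*>0$, let $z_1=t_*,z_2,\dots$ be an at most countable dense subset of
the complement of the plateaus in $(0,t_*]$. At stage $k$, consider the
measures $Q_J^k$ for the first $k$ plateaus, and the laws of the uniformly
shifted lattices $z_i\zz$ for $i\le k$. List them in the increasing order of
the $J$ and the $z_i$, and put $Q^k$ last. Call them $R_1,\dots,R_d$, with
masses $|R_j|$. Set $w_0=1$ and
$$
w_j=\frac{w_{j-1}}{2k(1+|R_j|)},
$$
except that $w_1=1-1/k$ if there is a discrete plateau. Then
$\sum_{i>j}w_i|R_i|\le w_j/k$ for $j\ge1$, and $\sum_jw_jR_j$ has mass at most
$1$. Complete it into a probability $P^k$ with the uniformly shifted lattice
$k^{-1}\zz$. Let $G^k$ be the void function of $P^k$.

Fix a plateau $J$, and let $w$ be its weight at stage $k$. The earlier
components have no gap longer than $\max(\alpha_J,1/k)$, and the later ones
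have total mass at most $w/k$. So $P^k/w\to Q_J$. In the same way,
$P^k/w_d\to Q$.

If $(z,z')\subset(0,t_*)$ is not contained in a plateau, it contains some
$z_i$. If $w$ is the weight of $z_i$, then $G^k(z)\ge w(1-z/z_i)$, and
$G^k(z')\le w/k$ for large $k$. So $G^k(z')/G^k(z)\to0$. The first bound, used
with $z_1$, also gives $G^k(z)/w_d\to\infty$ for $z<t_*$.

Take $S$ with law $P^k$ and $\la=w_d$. Then \eqref{scales} reads
$G^k(a)/w_d=a$. The inequalities on $g$ force $a\to1$, and so $n\sim1/w_d$.
Dilation by $a\to1$ preserves the limits above. This sequence has profile
$\cP$.

\step3 If there is no discrete plateau, we superpose these laws, in the manner
of Doeblin's universal laws. Choose $a_k\ge k^2a_{k-1}$, larger than the
intensity of $P^k$. Choose positive probabilities $c_k$ with
$\sum_{j>k}c_j\le c_kw_d/k$, where $w_d$ refers to stage $k$. With probability
$c_k$, let $S$ be a sample of $P^k$ dilated by $a_k$.

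In the law of $S/a_k$, the terms $j<k$ have no gap longer than $1/k$, and the
terms $j>k$ have total mass at most $c_kw_d/k$. So the estimates of Step 2
hold for this law, with the weights $c_kw_j$ and with $2/k$ in place of $1/k$.
With $\la=c_kw_d/a_k$, we get $a/a_k\to1$ and the profile $\cP$.
\end{proof}

\section{Proofs for a fixed law of the seeds}

\begin{proof}[Proof of Theorem \ref{iff}]
Under (i), $a\to T_S$, and the models have the profile of $LFF(BS)$. Under
(ii), they have the profile of $LFF(\infty)$. Under (iii), every subsequential
profile has $t_*=0$ and the same $Q$. Sufficiency thus follows from Theorem
\ref{main}.

Conversely, assume convergence and $G>0$. As $\la\to0$, the scale $a$ takes
all large values. Consider two subsequential profiles. By Theorem \ref{main},
the two families $(D_t(x))_{t\in\dd,x\in\mathbb{Q}}$ have the same law, for
some countable dense set $\dd\subset(0,\infty)$. We call this the
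\emph{observed law}.

\step1 For $t<t_*$, $D_t(0)=\{0\}$. In any box, between $t_*$ and the next
match, the obstacles are finitely many and differ from $0$. So by Proposition
\ref{wp}, a.s.\ $|D_t(0)|>0$ for all $t>t_*$ close enough to $t_*$. Hence the
observed law determines $t_*$, and all the subsequential profiles have the
same threshold.

\step2 Assume $t_*>0$, and let a sequence $(a_k)$ have a profile. If $c>t_*$
and $g(c)>0$, then $G(ca_k)/G(a_k)$ has a finite positive limit. So the
subsequential profiles of $(ca_k)$ have threshold $t_*/c$, and $c=1$ by Step
1. Since $g\ge1$ on $(t_*,1)$, we deduce that $t_*=1$ and that $g=0$ on
$(1,\infty)$. This holds for every subsequential profile, whence (ii).

\step3 From now on $t_*=0$. At the times of $\dd$, the obstacles form a
locally finite set of slow sites, which can be read from the clusters. Almost
surely,
\begin{equation}\label{stay}
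\hbox{if $(x,F)$ is an obstacle at all times of $\dd\cap(s,t)$, then $F$
misses $(s,t)$.}
\end{equation}
Indeed, let $v\in F\cap(s,t)$. Take $v'\in\dd\cap(v,t)$ such that $x$ does not
burn during $(v,v']$. As $F$ misses $(b_{v'}(x),v']$, we must have
$b_{v'}(x)=v$. So $v$ is both the time of a match and an endpoint of a gap of
$F$, which a.s.\ never happens.

The converse of \eqref{stay} is clear when $s=0$. So the number of points of
$[0,1]$ which are obstacles at all times of $\dd\cap(0,t)$ is Poisson with
mean $g(t)$, and the observed law determines $g$. Hence
$G(at)/G(a)\to g(t)<\infty$ as $a\to\infty$, for all $t>0$. Such a limit is
multiplicative and nonincreasing, so $g(t)=t^{-\beta}$ with
$\beta\in[0,\infty)$. If $\beta=0$, then $Q=\delta_\emptyset$. It remains to
show that the observed law determines $Q$ when $\beta>0$. This gives (iii), as
well as the last assertion of the theorem.

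\step4 We first recover the matches. Since $g(0+)=\infty$, the slow sites
having a gap around the time of a given match are a.s.\ dense. So a rational
$x$ burns at a time $s>0$ if and only if $|D_t(x)|\to0$ as $t$ decreases to
$s$ in $\dd$. Thus the fires are functions of the observed clusters.

Fix $T$, and consider the interval between two consecutive slow sites missing
$[0,T]$. Given $\pi_S$ and the times of the matches in this interval, their
positions $y_j$ are independent and uniform. The sequence of burnt intervals
takes countably many values, and the event that it equals a possible value
$([l_j,r_j])_j$ is the product event $\{y_j\in(l_j,r_j)\hbox{ for all }j\}$.
So, given $\pi_S$ and the fires, the matches are independent and uniform in
their fires. The clusters are functions of $\pi_S$ and the fires. Hence the
observed law determines the joint law of $\pi_M$ and the clusters.

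\step5 Fix $l_1,\dots,l_k>0$ and a continuous function $\varphi$ with compact
support in $(0,\infty)^k$. Put $K(s)=\bigcup_j(s_j,s_j+l_j)$. Let $N_\e(s)$ be
the number of points of $(0,\e)$ which are obstacles at all times of
$\dd\cap K(s)$. By Step 4, the observed law determines
$$
\Phi_\e=\e^{-k-1}\,\E\Big[\sum\varphi(s)N_\e(s)\Big],
$$
where the sum runs over the $k$-tuples of distinct matches $(s_j,y_j)$ with
$y_j\in(-\e,0)$. The multivariate Mecke formula \cite[Chapter 4]{lp} computes
the mean of a sum over distinct atoms of a Poisson measure by adding these
atoms and integrating against the intensity. It gives
$$
\Phi_\e=\int\varphi(s)\,ds\int Q(dF)\,p_\e(s,F).
$$
Here $p_\e(s,F)$ is the probability that an added slow site $(x,F)$, with $x$
uniform in $(0,\e)$, is counted by $N_\e(s)$, when we also add matches at the
times $s_j$ and at uniform positions in $(-\e,0)$.

By \eqref{stay}, $p_\e(s,F)=0$ a.e.\ unless $F$ misses $K(s)$. Suppose that
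$F$ misses $K(s)$ and that the $s_j$ are distinct. On each side of $[-1,1]$,
take a slow site missing $[0,\max_js_j]$. Between these two sites, finitely
many matches fall up to time $\max_j s_j$. So there is a random $\delta>0$,
not depending on $\e<1$, such that any slow site of $[-1,1]$ which is an
obstacle at time $s_j-$ misses $(s_j-\delta,s_j]$. For small $\e$, none of the
original slow sites of $[-\e,\e]$ does so. Then, for each $j$, either $x$ is
already an obstacle at time $s_j-$, or the added match burns it. In both cases
it is an obstacle during $(s_j,s_j+l_j)$. Thus $p_\e(s,F)\to1$.

Since $Q(F\hbox{ misses }K(s))\le g(l_1)$, dominated convergence gives
$$
\lim_{\e\to0}\Phi_\e=\int\varphi(s)\,Q(F\hbox{ misses }K(s))\,ds .
$$
By continuity and translation invariance, these numbers determine $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{renewal}]
We start with (b). Let $l>t_*$ and $0<\delta<\min(1,l-t_*)$. Let $f_n(v)$ be
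the probability that the rescaled renewal process with a point at $0$ misses
$(v,v+l]$, for $v\ge0$. Apply the renewal property at the first positive point
of the stationary process, on the event that it is at most $\delta$. We get
$$
(1-G_n(\delta))f_n(v)\le G_n(l-\delta)=O(1/n).
$$
By convexity, $1-G_n(\delta)\ge\delta(1-1/n)$. So $\sup_vf_n(v)=O(1/n)$. Take
two disjoint compact intervals longer than $t_*$. The event of missing both
and meeting the open interval between them thus has $P_n$-probability
$O(n^{-2})$. It is open, and $Q$ is the vague limit of $nP_n$, so it is
$Q$-null. Hence $Q$-a.e.\ set has only one gap longer than $t_*$.

By translation invariance and finiteness of $g$, this gap is not a half-line,
and its intensity has the form $ds\,\rho(dl)$ plus a mass $c$ on $\rr$. Then
$g(t)=c+\int(l-t)_+\rho(dl)$ for $t>t_*$, whence $\rho=g''$ and $c=g(\infty)$.

When (O2) holds because of another gap, (O1) holds too. So the first time a
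slow site is the endpoint of a fire, it is in its long gap. It then remains an
obstacle, and does not burn, until this gap ends. Afterwards (O2) implies (O1)
for this site. Thus neither its other gaps nor its germ affect the obstacles.
This proves (b).

In (a), necessity follows from Theorem \ref{iff}, since each of (i)--(iii)
implies $(H_S)$. Sufficiency is the theorem of \cite{bf}. It also follows from
Theorem \ref{iff} and (b), because $g$ determines $Q$ when $t_*=0$.

For (c), the seeds built in the proof of Theorem \ref{main}-(c) have finite
intensity, so that $G'(0+)$ is finite. The stationary renewal process whose
delays have tail $G'(t+)/G'(0+)$ has the same function $G$. The threshold and
$g$ depend only on the functions $G_n$. By the proof of Lemma \ref{height}, so
does $\theta_z$, except for countably many $z$, which play no role.
\end{proof}

\begin{proof}[Proof of Corollary \ref{media}]
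Here $G>0$ and $\Pr[S\hbox{ misses }aK]=G(a|K|)$, where $|K|$ is the Lebesgue
measure of $K$. So the conditions of Theorem \ref{iff} reduce to $(H_S)$. If
$0<\beta<\infty$,
$$
Q(F\hbox{ misses }K)=|K|^{-\beta}
=\frac1{\Gamma(\beta)}\int_0^\infty e^{-r|K|}r^{\beta-1}dr,
$$
which identifies $Q$. This measure is carried by sets with infinitely many
gaps, unlike that of $LFF(\beta)$. The two limits differ by the last assertion
of Theorem \ref{iff}.
\end{proof}

\end{document}
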